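# The one-shot linear degrees of freedom of MIMO coded caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server with $L$ antennas serves $K$ users with $G$ antennas each, at caching gain $t$. NaseriTehrani, Salehi and Tölli gave a lower bound on the degrees of freedom (DoF) of one-shot linear delivery. We determine the exact optimum in their model once $K$ exceeds an explicit threshold. It is $\min\{(t+1)L,\ L+(t+1)G-1\}$, except on one explicit family of parameters, where it is one less. Over all uncoded placements with $L>G$, we prove the upper bound $G(t+L-G+1)$ and approach it with vanishing additive error as $t\to\infty$. We also give a stronger scheme that codes across fading blocks.

## 1. Model and previous work

User $k$ receives $H_kx+\text{noise}$, where $H_k\in\mathbb C^{G\times L}$. The entries of $H=(H_k)$ are i.i.d. Gaussian, independent between fading blocks, and known to all parties in the current block. "Generic" means outside a proper algebraic subset.

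The library has at least $K$ files. Each user caches a fraction $t/K$ of it, where $1\le t<K$ is an integer. The DoF is $(K-t)/T$, where $T$ is the worst-case delivery time and one interference-free stream carries one file per unit time. Repeated requests can be served as if they were distinct.

In the **standard placement** [1, 11], each file is split into equal packets indexed by the $t$-sets $P$ of users. Packet $P$ is stored by the users in $P$.

A **one-shot transmission** is $x=\sum_{i=1}^D w_is_i$. Stream $i$ is intended for user $k(i)$ and is cached by a set $P_i\not\ni k(i)$. We call $|P_i|$ its *replication* and put $S_i=P_i\cup\{k(i)\}$. A user with $\beta_k$ streams subtracts the streams it has cached and applies $U_k\in\mathbb C^{\beta_k\times G}$. Decoding requires

$$
U_kH_kw_i=0\quad(k\notin S_i),\qquad U_kH_k\,[w_i]_{i:\,k(i)=k}\ \text{ invertible}. \tag{1}
$$

XOR multicasting corresponds to equal precoders.

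Let $D_1$ be the largest $D$ possible for generic $H$ with all replications at most $t$. Enlarging $P_i$ preserves (1), so we may take them to equal $t$. Repeating a transmission under all permutations of the users serves every missing packet equally often. Thus $D_1$ is the optimal one-shot DoF for the standard placement.

### Best previous results

* NaseriTehrani, Salehi and Tölli [1] achieve $\Omega\beta$ whenever $t+1\le\Omega\le\min\{K,t+L\}$ and
$$\beta\le\min\Big\{G,\ \frac{L\binom{\Omega-1}{t}}{1+(\Omega-t-1)\binom{\Omega-1}{t}}\Big\}.$$
* Huang et al. [2] prove the upper bound $\min\{KG,\ Gt+G\lceil L/G\rceil\}$ for MIMO placement delivery arrays, and give families attaining it. These schemes null interference at all $G$ antennas of a served user.
* The authors of [1] later allowed unequal $\beta_k$ [3]. Their sufficient condition is $\sum_{k\notin S}\beta_k+\theta_S\le L$, where $\theta_S$ is the multiplicity of a transmitted multicast group $S$. They note that it can be conservative and give a numerical example.
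* The inner bound of Cao and Tao [4], specialised to one channel use and enough users, gives $(t+1)\rho$ streams when $\rho\le L$ and $t\rho<(t+1)G$. In particular, it gives $(t+1)L$ when $tL<(t+1)G$.
* For $G=1$, the one-shot optimum over uncoded placements is $\min\{K,L+t\}$ [5].
* For $G=1$ and $K\ge L+t+2$, the results of [6, 7], which allow coding across blocks, give
$$\max\Big\{L+t,\ \frac{(t+1)LK}{K+(t+1)(L-1)}\Big\}. \tag{2}$$

## 2. New results

Define

$$
D^*=\begin{cases}
(t+1)L & \text{if } tL<(t+1)G,\\
L+(t+1)G-2 & \text{if } tL=(t+1)G \text{ and } L-G\ge2,\\
L+(t+1)G-1 & \text{otherwise.}
\end{cases}
$$

We call the middle case *exceptional*.

**Theorem 1 (exact one-shot DoF).** For all parameters, $D_1\le\min\{KG,D^*\}$. Moreover, $D_1=D^*$ under either of the following conditions.

* **(a)** $K\ge L+t$. If $t=1$, $L$ is even and $L>2G$, we require $K\ge L+G$.
* **(b)** $\ell=\lceil L/G\rceil\ge3$, $\binom{t+\ell-2}{t}\ge G$, and $K\ge t+\ell+2G-2$.

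Under (a) or (b), this strictly improves all the one-shot results above whenever $tL>(t+1)G$ and $G\nmid L-1$. Indeed, the conditions in [1] and [3] give $D\le L-1+\sum_{k\in S_i}\beta_k$ for every stream. Reaching $D^*$ would force $\beta_k=G$ for every served user, and hence $G\mid L-1$. The comparisons with [2] and [4] are immediate. In the first case of $D^*$, achievability with enough users is already in [4].

**Theorem 2 (arbitrary uncoded placement).** Let $L>G$, and let $D_{\rm unc}$ be the optimal one-shot DoF over all uncoded placements with the same cache size. Then

$$D_{\rm unc}\le Gt+G(L-G+1).$$

If $K>t+n$, where $n=G(L-G)$, then

$$D_{\rm unc}\ge Gt+\frac{G(L-G+1)}{1+\lambda},\qquad \lambda=\frac{n^2(K-t+1)}{Gt(K-t-n)}.$$

For fixed $L$ and $G$, the two bounds differ by $O(1/t)$, uniformly in $K$. The gain over $D^*$ tends to $(G-1)(L-G-1)$. So the standard placement is strictly suboptimal for one-shot delivery when $G\ge2$, $L\ge G+2$, $K>t+n$ and $t$ is large.

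**Theorem 3 (coding across blocks).** Let $tL>(t+1)G$ and $K\ge L+t$. Put $e=tL-(t+1)G+1$, increased by one if $t=1$, $G\ge2$ and $L$ is even. With the standard placement, linear schemes over finitely many fading blocks achieve every DoF below

$$(t+1)L\cdot\frac{KG}{KG+e}.$$

As $K$ grows, this tends to $(t+1)L$, so the caching and antenna gains multiply. The inner bound of [4] is at most $\max\{L,(t+1)^2G/t\}$, even with symbol extension. For $G=1$ we have $e=t(L-1)$, and Theorem 3 strictly exceeds (2).

The table gives examples for $K=40$, with the last column rounded down.

| $(L,G,t)$ | Scheme of [1] | Bound of [2] | Theorem 1 | Theorem 3 |
|---|---|---|---|---|
| (4, 2, 2) | 8 | 8 | **9** | 11.5 |
| (16, 4, 1) | 21 | 20 | **23** | 30.1 |
| (24, 8, 1) | 35 | 32 | **39** | 46.5 |
| (30, 8, 2) | 49 | 48 | **53** | 80.6 |

The condition of [3] can give intermediate values, such as 22 in the second row.

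**Credit for methods.** Dimension counts and Jacobian tests come from the theory of interference alignment feasibility [8, 9]. The averaging over demands in Section 5 is standard [5, 12]. Section 6 uses the monomial alignment of Cadambe and Jafar [10].

## 3. The upper bound in Theorem 1

Take a transmission satisfying (1). Choose among its precoders a basis $v_1,\dots,v_\rho$ of their span, and let $T_1,\dots,T_\rho$ be the corresponding sets $S_i$. Put $m_k=|\{j:k\in T_j\}|$.

On this span, $U_kH_k$ has rank $\beta_k$ and kills all but at most $m_k$ basis vectors. Therefore

$$\beta_k\le\min\{G,m_k\},\qquad D\le\sum_km_k\le(t+1)\rho\le(t+1)L. \tag{3}$$

Fix the discrete data $\rho,(T_j),(\beta_k)$. The independent lines $\mathbb Cv_j$ and the row spaces of the $U_k$ range over a variety of dimension

$$\rho(L-1)+\sum_k\beta_k(G-\beta_k).$$

At each point of this variety, the conditions $U_kH_kv_j=0$ for $k\notin T_j$ are $\sum_k\beta_k(\rho-m_k)$ linear equations on $H$. They are independent, because the $v_j$ are independent and each $U_k$ has full row rank.

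If the number of equations exceeds the dimension of the variety, the channels admitting a solution lie in a proper algebraic subset. There are only finitely many choices of discrete data. Hence, for generic $H$, every transmission satisfies

$$
\begin{aligned}
\rho D&\le\rho(L-1)+\sum_k\beta_k(G-\beta_k+m_k)\\
&=\rho(L-1)+G\sum_km_k-\sum_k(G-\beta_k)(m_k-\beta_k).
\end{aligned}\tag{4}
$$

By (3), this gives $D\le L-1+(t+1)G$.

Now consider the exceptional case. With $M=L-G\ge2$, we have $L=(t+1)M$. Suppose that $D=L-1+(t+1)G$, which here equals $(t+1)L-1$.

Then (3) forces $\rho=L$, and (4) forces $\sum_km_k=(t+1)L$. So every $T_j$ has size $t+1$, and $m_k=\beta_k$ for all users but one, say $k_0$. That user has $m_{k_0}=\beta_{k_0}+1\le G+1<L$, so some $T_j$ omits it.

For $k\in T_j$, the $\beta_k$ independent rows of $U_kH_k$ vanish on the $L-\beta_k$ vectors $v_i$ with $k\notin T_i$. They therefore span the annihilator of these vectors, which contains the dual basis vector $v_j^*$. Thus $v_j^*$ vanishes on $\ker H_k$ for all $t+1$ users in $T_j$. But $t+1$ generic subspaces of dimension $M$ span $\mathbb C^L$. This contradiction proves $D_1\le D^*$. ∎

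## 4. Achievability in Theorem 1

If $L\le G$, serve $t+1$ users. On each of $L$ independent precoders, send one stream to each user, cached by the other $t$. This gives $(t+1)L$ streams. From now on, $M=L-G\ge1$.

### 4.1 A feasibility criterion

A **pattern** has $L$ columns. Each *active* column $j$ contains a set $S_j$ of $t+1$ users. The remaining columns are *free*. Each user has one of three roles and a $G\times L$ matrix $A_k$.

* A *full* user lies in at least $G$ active columns. All its rows are *decoding rows*.
* A *single* user lies in exactly one active column, its own. Its first row is its only decoding row.
* An *idle* user lies in no column and has no decoding row.

The tuple $A=(A_k)$ **fits** the pattern if the decoding rows of each user vanish in the active columns not containing that user. All other entries are unconstrained.

The pattern is **solvable** if each single user can be assigned at most $G-1$ other active columns, which it *helps*, so that every active column $j$ satisfies:

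> $(R_j)$ For some fitting $A$, the decoding rows of the users that neither lie in $S_j$ nor help $j$ are linearly independent.

Condition $(R_j)$ holds if these rows can be matched to distinct columns in which they are unconstrained: take the rows to be unit vectors.

**Lemma 4.** Fix a solvable pattern. Let $\Theta$ be the vector space of triples $(Q,A,V)$ with $Q_k\in\mathbb C^{G\times G}$, $A$ fitting, and $V\in\mathbb C^{L\times L}$. The map

$$\Phi(Q,A,V)=(Q_kA_kV)_k$$

has surjective differential at generic points. Moreover, $D_1\ge G\cdot\#\{\text{full users}\}+\#\{\text{single users}\}$.

*Proof.* Choose generic decoding rows, so that all the conditions $(R_j)$ hold together. Among the other rows of each single user, include the unit vectors of the columns it helps. At $Q_k=I$ and $V=I$, the differential is

$$\delta H_k=A_k\,\delta V+\delta Q_k\,A_k+\delta A_k.$$

We can prescribe $\delta H$ in three steps.

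1. By $(R_j)$, column $j$ of $\delta V$ can set the constrained entries in column $j$ of all users that do not help $j$.
2. For a single user, the first row of $\delta Q_k$ can set its entries in the helped columns, without changing any other entry.
3. Finally, $\delta A$ can set all the unconstrained entries.

The differential is thus surjective at one point, and hence generically. So $\Phi$ is dominant, as is its restriction to any nonempty Zariski-open set.

For each full user choose $G$ of its active columns, and for each single user choose its own column. By Chevalley's theorem, a generic $H$ equals $\Phi(Q,A,V)$ with $V$ and all $Q_k$ invertible, and with each user's decoding rows invertible on its chosen columns.

Let $U_k$ consist of the rows of $Q_k^{-1}$ in the decoding positions. On each chosen column $j$, send user $k$ a stream cached by $S_j\setminus\{k\}$, using column $j$ of $V^{-1}$ as the precoder. Then (1) holds. ∎

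We obtain help assignments by the following form of the integrality theorem for network flows.

**Rounding.** Give symmetric weights in $[0,1]$ to pairs of distinct vertices, with integer total weight $d_v$ at each vertex $v$. Then there is a digraph without repeated arcs, using only pairs of positive weight, in which $v$ has in-degree and out-degree $d_v$. For each $v$, we may also preserve an integer upper bound on the weight entering $v$ from one specified set.

To see this, view the weights as a flow between two copies of the vertex set, with unit capacities. Enforce each extra bound by an intermediate node of that capacity.

### 4.2 The main construction

Let $n\le\min\{L-1,(t+1)M\}$. The pattern $\mathcal A(n)$ has a set $F$ of $t+1$ full users, and $n$ single users with own columns $1,\dots,n$. Any other users are idle. Partition $\{1,\dots,n\}$ into classes $J_c$, $c\in F$, whose sizes differ by at most one. All $L$ columns are active:

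$$
S_j=\{\text{single user }j\}\cup(F\setminus\{c\})\quad(j\in J_c),\qquad S_j=F\quad(j>n).
$$

Full user $c$ lies in $L-|J_c|\ge G$ columns. The pattern needs $t+1+n\le L+t$ users and, if solvable, gives $(t+1)G+n$ streams.

**Lemma 5.** The pattern $\mathcal A(n)$ is solvable if $n\le M$. It is also solvable if neither of the following holds:

* (i) $t=1$ and $n$ is odd;
* (ii) $n=(t+1)M-1$ and $M\ge2$.

*Proof.* In every $(R_j)$, match the single users to their own columns. For $j>n$ there are no other rows.

For $j\in J_c$, the $G$ rows of user $c$ remain. They can use the last $L-n$ columns and the own columns of helpers of $j$ from other classes. If $n\le M$, no helpers are needed. Otherwise $n-M$ such helpers suffice, since $(L-n)+(n-M)=G$.

Note that $n-M\le G-1$. By scaling and rounding, it is therefore enough to weight the pairs in different classes so that all vertices have the same total weight, at least $n-M$.

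Write $n=(t+1)\mu+b$ with $0\le b\le t$. There are $b$ large classes of size $\mu+1$. The remaining classes are small, of size $\mu$.

*Case $b=0$ or $\mu=0$.* The nonempty classes have equal size, at most $M$. Use weight 1.

*Case $\mu\ge1$ and $1\le b<t$.* Use weight $1-\frac1{(t-b)\mu}$ between small classes, and weight 1 otherwise. Every total is $n-\mu-1\ge n-M$.

*Case $\mu\ge1$ and $b=t$.* Excluding (i) gives $t\ge2$, and excluding (ii) gives $\mu+2\le M$. Put $B=t(\mu+1)$. Use weight $1-2/B$ between the small class and the large classes. Between large classes use

$$1-\frac{1-2\mu/B}{(t-1)(\mu+1)}.$$

Both weights lie in $[0,1]$, since $2\le2\mu<B$. Every total is $B-2=n-\mu-2\ge n-M$. ∎

If $tL<(t+1)G$, take $n=(t+1)M$. This gives $(t+1)L$ streams.

Otherwise $L\le(t+1)M$, and we try $n=L-1$. Lemma 5 gives $L+(t+1)G-1$ streams except in two situations: the exceptional case, and the case $t=1$, $G\ge2$, $L$ even. In both, Lemma 5 applies with $n=L-2$. This attains $D^*$ in the exceptional case, which for $t=1$ is $L=2G\ge4$.

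### 4.3 The remaining case of (a)

Let $t=1$, $G\ge2$, and let $L\ge2G+2$ be even. Put $p=L/2-1\ge G$. Use one full user and the following columns:

* $G+1$ columns of type X, each containing the full user and one single user;
* $p$ columns of type Y, each containing two single users;
* $L/2-G$ free columns.

There are $L+G$ non-idle users and $L+2G-1$ decoding rows.

Give weight $0$ to X–X pairs and $(G-1)/p$ to X–Y pairs. Give Y–Y pairs the weight

$$\frac{2G-2-(G^2-1)/p}{p-1}.$$

This is nonnegative because $(G^2-1)/p<G\le2G-2$. It is at most 1 because $p+(G^2-1)/p\ge2\sqrt{G^2-1}\ge2G-1$.

Rounding gives a digraph on the active columns with in- and out-degree $G-1$ at X-columns and $2G-2$ at Y-columns. It has no X–X arcs, and each Y-column receives at most $G$ arcs from X-columns. The single user of an X-column helps that column's out-neighbours. The two users of a Y-column divide its out-neighbours equally.

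Each $(R_j)$ now omits exactly $2G$ decoding rows, leaving $L-1$. Every active column other than $j$ can be matched to one of these:

* A Y-column has a user that does not help $j$.
* An X-column uses its single user, unless that user helps $j$. That happens only when $j$ is a Y-column, and at most $G$ times. For those X-columns, use the rows of the full user.

The remaining rows equal the free columns in number, so they can be matched to them. Lemma 4 completes the proof of (a).

### 4.4 Proof of (b)

Put $h=\ell-2$, $L'=hG+1$ and $n=L-L'$, so that $G\le n\le2G-1$. We use $t+1+h$ full users and $n$ single users. This needs at most $t+\ell+2G-2$ users and gives $L+(t+1)G-1$ streams.

**The first $L'$ columns.** Give the full users generic $G\times L'$ matrices $B_k$. For each $(t+1)$-set $S$ of full users, let $w_S$ span the common kernel of the other $h$ matrices.

We claim that, for each $k$, the vectors $B_kw_S$ span $\mathbb C^G$. Choose distinct sets $T_1,\dots,T_G$ of size $t+1$ containing $k$, which is possible since $\binom{t+h}{t}\ge G$. The vectors $w_{T_i}$ do not depend on $B_k$. So it suffices to show that they are generically independent.

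Specialise by requiring column $i$ of $B_u$ to vanish whenever $u\notin T_i$. For each $i$, the $hG$ rows of the users outside $T_i$ can be matched to the columns other than $i$. Indeed, give each $i'\le G$ with $i'\ne i$ a row of a user in $T_{i'}\setminus T_i$, and match the rest arbitrarily. The first step uses only $G-1$ rows, so no user runs out. Thus, at a generic point of this specialisation, each of the $G$ stacked matrices has rank $hG$, and their kernels are distinct coordinate axes. Independence is an open condition, so the claim follows.

Choose a maximal independent family of vectors $w_S$. These give active columns containing the sets $S$. Complete the family to a basis of $\mathbb C^{L'}$, and let the added vectors give free columns. In this basis the $B_k$ have the required zeros. By the claim, each full user lies in at least $G$ active columns.

**The last $n$ columns.** Index these by $\mathbb Z_n$. Column $i$ contains single user $i$ and a $t$-set $P_i$ of full users. At least $G+1$ such sets are available.

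* If $n\le G+1$, choose the $P_i$ distinct. Let user $i$ help $i+1,\dots,i+G-1$.
* If $n\ge G+2$, use each set for one index or two consecutive indices. Let user $i$ help $i+2,\dots,i+G$.

In both cases, each of these columns $j$ has $G-1$ helpers $i$, all with $P_i\ne P_j$.

**Solvability.** Give the single users their own unit vectors as decoding rows, and use the $B_k$ on the first $L'$ columns. For an active column among the first $L'$, condition $(R_j)$ holds because the rows of any $h$ matrices $B_k$ are independent.

For one of the last $n$ columns, stack the $B_k$ of the $h+1$ full users outside $P_j$. The column space $C$ has dimension $hG+1$, so its codimension in $\mathbb C^{(h+1)G}$ is $G-1$. Since any $h$ of these matrices have independent rows, $C$ and the coordinate space of any one user together span the whole space.

Each helper $i$ supplies a column containing a user in $P_i\setminus P_j$. Choose that column in this user's coordinate space, outside the span obtained so far. After $G-1$ steps the stacked matrix has full row rank. The own columns of non-helping single users have not been used, so $(R_j)$ holds. Lemma 4 completes the proof of Theorem 1. ∎

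## 5. Proof of Theorem 2

### Upper bound

Put $M=L-G$. For a $G$-dimensional subspace $X\subset\mathbb C^L$, let $c_k=\dim(X\cap\ker H_k)$. Such subspaces form a variety of dimension $GM$. For fixed $X$, corank $c_k$ of $H_k|_X$ is a condition of codimension $c_k^2$. The dimension argument of Section 3 shows that, for generic $H$ and every $X$,

$$\sum_kc_k\le\sum_kc_k^2\le GM. \tag{5}$$

Let $f(s)=1/(G(s+M))$. We claim that every transmission, with arbitrary replications, satisfies

$$\sum_{i=1}^Df(|S_i|)\le1. \tag{6}$$

Choose a basis of the precoders greedily. Let $v_j$ be a precoder outside $X_{j-1}=\operatorname{span}(v_1,\dots,v_{j-1})$ with smallest $|S_i|$, and call this size $\sigma_j$. Then $\sigma_1\le\dots\le\sigma_\rho$.

Let $E_j$ count the streams with precoder in $X_j$. The rank of $U_kH_k$ on $X_j$ is at most the number of the first $j$ chosen sets that contain $k$. Summing over users gives

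$$E_j\le\sum_k\operatorname{rank}(U_kH_k|_{X_j})\le\sigma_1+\dots+\sigma_j.$$

Put $g=\min\{\rho,G\}$. If $\rho\ge G$, then $U_kH_k$ has rank at least $\beta_k-c_k$ on $X=X_G$, and (5) applies. If $\rho<G$, then $D=E_\rho$. In either case,

$$D\le\sigma_1+\dots+\sigma_g+gM.$$

Every stream with precoder outside $X_{j-1}$ has $|S_i|\ge\sigma_j$. Since $f$ is decreasing, summation by parts gives

$$
\begin{aligned}
\sum_if(|S_i|)&\le\sum_{j<g}E_j\big(f(\sigma_j)-f(\sigma_{j+1})\big)+Df(\sigma_g)\\
&\le\sum_{j\le g}\sigma_jf(\sigma_j)+gMf(\sigma_g)\\
&\le\sum_{j\le g}(\sigma_j+M)f(\sigma_j)=\frac gG\le1.
\end{aligned}
$$

This proves (6).

Let $x_p$ be the fraction of the library cached by exactly $p$ users, so that $\sum_ppx_p\le t$. Sum (6) over the delivery and average over all demands for distinct files. Each user's request is then uniform on the library, so

$$T\ge\sum_px_p\frac{K-p}{G(p+1+M)}\ge\frac{K-t}{G(t+1+M)}.$$

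The last step is Jensen's inequality for a convex decreasing function. This proves the upper bound.

### Lower bound

We use two kinds of transmission.

*Type I* serves $t+1$ core users and $n=GM$ extra users. For an extra user, the condition $\det(H_k|_X)=0$ is a hyperplane section of the Grassmannian in its Plücker embedding. The Grassmannian is projective of dimension $n$, so some $G$-dimensional $X$ satisfies all $n$ conditions. Choose $X$ using only the extra users' channels. Almost surely, each core channel is invertible on $X$.

On each vector of a basis of $X$, send one stream to each core user, cached by the other $t$ core users. Each extra user has a row vector $u_k$ with $u_kH_kX=0$ and $u_kH_k\ne0$. Send it one stream cached by all the other served users, on any precoder not killed by $u_kH_k$. This gives $G(t+1)$ streams of replication $t$ and $n$ streams of replication $t+n$.

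*Type II* serves $t$ users on $G$ generic precoders, each stream being cached by the other $t-1$ users. This gives $Gt$ streams of replication $t-1$.

Use the two types in proportion $1:\lambda$, under all permutations of the users. Split each file into three parts, placed in the standard way with replications $t-1$, $t$ and $t+n$. Make their sizes proportional to

$$\frac{\lambda Gt}{K-t+1},\qquad\frac{G(t+1)}{K-t},\qquad\frac n{K-t-n}.$$

A part of size $x$ and replication $p$ has total missing volume $x(K-p)$. So the three parts finish together. The stated value of $\lambda$ makes the mean replication exactly $t$, which meets the cache constraint. The DoF is

$$\frac{G(t+1)+n+\lambda Gt}{1+\lambda}=Gt+\frac{G(L-G+1)}{1+\lambda}.\qquad∎$$

## 6. Proof of Theorem 3

Use the solvable pattern $\mathcal A(n)$ from Section 4.2, with $n=L-1$ or $n=L-2$ as determined there. Then $e=(t+1)(L-G)-n$. If full user $c$ lies in $m_c$ columns, then $m_c\ge G$ and $\sum_cm_c=(t+1)L-n$.

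**A random factorisation.** By Lemma 4, almost every $H$ is the image of a point where $\Phi$ is a submersion. Hence every set of channels of positive measure has a preimage of positive measure.

Let $\gamma$ be a nondegenerate Gaussian measure on $\Theta$. It follows that the law of $H$ has a density $\varphi$ with respect to $\Phi_*\gamma$. Given $H$, draw $\theta=(Q,A,V)$ from $\gamma$ conditioned on $\Phi(\theta)=H$. Then $\theta$ has density $\varphi\circ\Phi$ with respect to $\gamma$. In particular, any nonzero polynomial in independent copies of $\theta$ is almost surely nonzero.

**One layer.** Let $z\in\mathbb C^q$ list the unconstrained entries of the $A_k$ of all non-full users. Let $N_d=\binom{q+d}{d}$ be the dimension of the space of polynomials in $z$ of degree at most $d$.

Form a vector $p=(p_1,\dots,p_L)$ of such polynomials. Each coefficient of $p_j$ is a sum of $t+1$ fresh symbols, one for each user in $S_j$, cached by the other $t$. The layer carries $(t+1)LN_d$ symbols.

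In each block, draw a new $\theta$ and send $V^{-1}p(z)$. User $k$ receives $Q_kA_kp(z)$.

* For a non-full user, $A_kp(z)$ consists of $G$ fixed polynomials in $z$ of degree at most $d+1$. Treat all their coefficients as independent unknowns. By interpolation, $N_{d+1}$ blocks determine them almost surely. For single user $j$, the first polynomial is one coordinate of $z$ times $p_j$, so the user recovers $p_j$.
* For full user $c$, the unknowns are the coefficients of the $m_c$ polynomials in its columns. They are determined almost surely by $\lceil m_cN_d/G\rceil$ blocks. To see that the relevant minor is a nonzero polynomial, note that $A_c$ and $z$ are separate coordinates of $\theta$. Let the successive rows of $A_c$ cycle through the $m_c$ permitted unit vectors, and take generic points $z$. Since $m_c\ge G$, each polynomial is evaluated in at least $N_d$ different blocks, which determines it.

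Each user in $S_j$ then obtains its symbols from $p_j$ by subtracting cached ones.

**Superposition.** Use $K$ layers, one for each cyclic shift $\pi$ of the users. Each user plays each role exactly once. Send all layers together over

$$N=(K-t-1)N_{d+1}+\sum_{c\in F}\Big\lceil\frac{m_cN_d}G\Big\rceil$$

independent blocks. In block $\tau$, multiply layer $\pi$ by an independent Gaussian scalar $\xi_{\pi,\tau}$.

Fix a user, and consider its linear system in the unknowns of all layers. Partition the $N$ blocks among the layers, giving each layer the number that this user needs for it. If the $\xi_{\pi,\tau}$ are the indicators of this partition, the system is block diagonal and almost surely has full column rank. Some maximal minor is therefore a nonzero polynomial in $\xi$. So the system has full column rank for almost every $\xi$. There are finitely many users, so almost surely all of them decode.

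By Fubini's theorem, the auxiliary randomness can be fixed in advance. Scaling each block to meet the power constraint does not change ranks. The noise amplification is almost surely finite and does not depend on the SNR, so each symbol carries one DoF. Repeating under all permutations of the users delivers all missing packets.

Finally, $N_{d+1}/N_d\to1$ as $d\to\infty$. The DoF is therefore

$$\frac{K(t+1)LN_d}{N}\ \longrightarrow\ \frac{K(t+1)L}{K-t-1+((t+1)L-n)/G}=(t+1)L\cdot\frac{KG}{KG+e}.\qquad∎$$

## 7. What remains open

We do not determine $D_1$ for small $K$ outside conditions (a) and (b), or $D_{\rm unc}$ at general finite $t$. We do not claim that Theorem 3 is optimal at finite $K$. All results concern DoF only; subpacketization and finite-SNR rate are not optimised.
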